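# A faster stochastic method for the $L^2$ localisation landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic method of M. Kakoi and K. Slevin gives the $L^2$ localisation landscape, at energy resolution $\varepsilon$ and relative precision $\delta$, in about $\varepsilon^{-1}\delta^{-2}$ operations per site. We lower this cost by sampling the random field only on the surfaces of a set of cubes. In two dimensions the cost becomes $\varepsilon^{-1/2}\delta^{-1}$ with ordinary matrix multiplication. In three dimensions, with fast matrix multiplication, the product is replaced by the sum $\varepsilon^{-1}+\delta^{-3}$. The bounds hold for every short-range Hamiltonian, at every energy, with or without energy filtering. We also prove that, for the unfiltered landscape of a general matrix, no method based only on matrix–vector products can beat the scaling $\varepsilon^{-1}\delta^{-2}$.

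## 1. Introduction

A localisation landscape shows where the eigenstates of a disordered system can be large, without requiring those eigenstates to be found. The landscape of Filoche and Mayboroda [1] is most informative near the bottom of the spectrum. Herviou and Bardarson [2] reached arbitrary energies with the $L^2$ landscape

$$u_i^2=\big[(h^\dagger h)^{-1}\big]_{i,i},\qquad h=H-E_{\rm shift}I. \tag{1}$$

A normalised eigenstate of energy $E$ obeys $|\psi_i|\le|E-E_{\rm shift}|\,u_i$.

Kakoi and Slevin [3] estimated $u_i^2$ by solving $hw=\xi$ for $N$ random vectors $\xi$ and averaging $|w_i|^2$. They also introduced the Butterworth-type filter

$$f(E)=\Big[1+\big((E-E_{\rm shift})/\varepsilon\big)^{2p}\Big]^{-1} \tag{2}$$

and the filtered landscape

$$u_i^2=\big[f(H)^2\big]_{i,i}, \tag{3}$$

which selects the states within about $\varepsilon$ of $E_{\rm shift}$.

We choose the unit of energy so that $\|H-E_{\rm shift}I\|\le1$, and take $0<\varepsilon\le1$. In Eq. (3), $H$ is Hermitian and $E_{\rm shift}$ is real. In Eq. (1) neither is required, and $\varepsilon$ denotes a known lower bound on the singular values of $h$. For Hermitian $H$, a nonzero $|{\rm Im}\,E_{\rm shift}|$ is such a bound. The task is to find estimates $\hat u_i$ with

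$$|\hat u_i-u_i|\le\delta\,u_i\quad\text{for all } i=1,\dots,n, \tag{4}$$

where $n$ is the dimension of $H$ and $0<\delta\le1/2$.

We write $\lesssim$ for a bound up to constants and powers of $\ln(n/\varepsilon\delta)$, and $T$ for the number of arithmetic operations. The method of Ref. 3 needs about $\delta^{-2}\ln n$ vectors. A Krylov solver needs, in the worst case, about $\varepsilon^{-1}$ iterations for each. Hence

$$T/n\lesssim\varepsilon^{-1}\delta^{-2}. \tag{5}$$

The same estimator has since been used for maps of the local density of states [4]. Probing [5] and deflation [6] help when the inverse decays quickly or when few states contribute. The deterministic alternative is selected inversion with nested dissection [7–10]. Its cost hardly depends on $\delta$, but it grows faster with $1/\varepsilon$ in three dimensions. Moussa and Baczewski [11] found that simple hybrids of local and random methods give no improvement.

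The work closest to ours is that of Sidén et al. [12] and Zhumekenov et al. [13] on Gaussian Markov random fields. They compute part of the variance exactly inside subdomains and sample the remainder, an idea that we adopt. Each of their samples is still drawn by a Krylov solver on the whole lattice, and they prove no improvement of Eq. (5).

In this paper, we never construct a sample on the whole lattice. We draw the field directly on a thin skeleton, treat all the samples together by dense matrix products, and carry only their covariance back into the bulk. This gives

$$\frac Tn\lesssim\begin{cases}\varepsilon^{-1/2}\delta^{-1}&\text{in two dimensions, for }\delta^2\ge\varepsilon,\\[2pt] \varepsilon^{-1}+\delta^{-3}&\text{in three dimensions.}\end{cases} \tag{6}$$

The second line uses fast matrix multiplication and holds up to a factor $\delta^{-o(1)}$. To our knowledge these are the first worst-case bounds that improve by a power on both Eq. (5) and selected inversion. We also show that Eq. (5) cannot be improved for general matrices by any method that uses only matrix–vector products.

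## 2. Theory and Method

### 2.1 A common form for the two landscapes

We consider a periodic hypercubic lattice in $d\ge2$ dimensions, with side $L\ge8$ and a fixed number of orbitals per site. For simplicity $L$ is a power of two. Two sites are *neighbours* if each of their coordinates differs by at most one, and a matrix is *local* if it couples only neighbours. We assume that $H$ is local. This includes open boundaries and, after grouping sites into cells, any fixed hopping range. Constants may depend on $d$, $p$ and the number of orbitals. Arithmetic is exact, and taking a square root or drawing a Gaussian number counts as one operation.

Both landscapes reduce to the computation of

$$v_i^2=(M^{-1})_{i,i},\qquad M=A^\dagger R^{-1}A. \tag{7}$$

Here $A$ is local, with $\|A\|\le3$ and $\|A^{-1}\|\le1/\sigma$, and $R$ is diagonal, with $\theta^2I\le R\le I$. For Eq. (1) we take $A=h$, $R=I$, $\sigma=\varepsilon$ and $\theta=1$.

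For Eq. (3) we use the factorisation of the filter from Ref. 3,

$$f(H)=\prod_{k=1}^{2p}\varepsilon\,(H-E_{\rm shift}-z_k)^{-1},\qquad z_k=\varepsilon\, e^{{\rm i}\pi(2k-1)/2p}.$$

We take $2p$ copies of every orbital, put $\gamma=1/(2p)$ and $\sigma=\gamma\varepsilon$, and define

$$(Aw)_k=(H-E_{\rm shift}-z_k)\,w_k-\sigma w_{k-1},\qquad k=1,\dots,2p, \tag{8}$$

with $w_0=0$. Since $|{\rm Im}\,z_k|\ge\varepsilon/p=2\sigma$, the singular values of $A$ lie in $[\sigma,3]$. The $(2p,1)$ block of $A^{-1}$ is $\gamma^{2p}\sigma^{-1}f(H)$.

Let $R$ equal $1$ on the first copy and $\theta^2$ on the others, with $\theta=\delta\sigma^{2p}/2$. From $M^{-1}=A^{-1}R(A^{-1})^\dagger$ we find, on the last copy,

$$\sigma^2\gamma^{-4p}\,v_{(i,2p)}^2=u_i^2+\rho_i,\qquad 0\le\rho_i\le\theta^2\gamma^{-4p}\le\delta^2u_i^2. \tag{9}$$

The last step uses $u_i\ge\varepsilon^{2p}/2$, which holds because $f\ge\varepsilon^{2p}/2$ on the spectrum. Thus Eq. (7) gives the filtered landscape with a small relative error even in its deepest valleys.

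### 2.2 Stochastic method on the skeleton

We divide the lattice into cubes $C$ of side $b\le L/4$, where $b$ is a power of two. The interior $C^\circ$ consists of the sites whose neighbours all lie in $C$. The boundary $\partial C$ consists of the other sites that lie in $C$ or have a neighbour in $C$. It contains $O(D)$ orbitals, where

$$D=b^{d-1}.$$

The *skeleton* $S$ is the union of the boundaries. Its complement $\mathcal I$ is the union of the interiors. Matrices defined on a subset are padded with zeros when necessary.

For a vector $x$ on $S$, let $\mathcal E_Mx$ be the extension $w$ of $x$ that minimises $w^\dagger Mw$. Block inversion gives

$$M^{-1}=(M_{\mathcal{II}})^{-1}+\mathcal E_MX\mathcal E_M^\dagger,\qquad X=(M^{-1})_{SS}=(\mathcal E_M^\dagger M\mathcal E_M)^{-1}. \tag{10}$$

No row of $A$ involves the interiors of two cubes, so $M_{\mathcal{II}}$ is block diagonal. For $i$ in $C$, the $i$th row $e_i$ of $\mathcal E_M$ is therefore supported on $\partial C$, and

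$$v_i^2=\big[(M_{\mathcal{II}})^{-1}\big]_{i,i}+e_iXe_i^\dagger. \tag{11}$$

This is the decomposition of the variance used in Refs. 12 and 13. Both terms are non-negative, and only the second needs to be sampled.

We cannot afford to iterate with $M$, because $R^{-1}$ can be very large. We use instead $K=A^\dagger A$, with its own minimising extension $\mathcal E_K$, and define

$$\Sigma=\mathcal E_K^\dagger A^\dagger A\,\mathcal E_K,\qquad \Gamma=\mathcal E_K^\dagger A^\dagger RA\,\mathcal E_K.$$

By Eq. (10) applied to $K$, the rows of $K^{-1}$ that belong to $S$ form the matrix $\Sigma^{-1}\mathcal E_K^\dagger$. Since $M^{-1}=K^{-1}A^\dagger RAK^{-1}$, it follows that

$$X=\Sigma^{-1}\Gamma\,\Sigma^{-1}. \tag{12}$$

The bounds on $R$, and the identity $\Sigma^{-1}=(K^{-1})_{SS}$, give

$$\theta^2\Sigma\le\Gamma\le\Sigma,\qquad\Sigma\ge\sigma^2I. \tag{13}$$

Grouping the rows of $A$ by cubes, we have $\Sigma=\sum_C\Sigma_C$ and $\Gamma=\sum_C\Gamma_C$. The matrices $\Sigma_C$ and $\Gamma_C$ are positive semi-definite and supported on $\partial C$. This lets us generate the source term directly on the skeleton.

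Put $\mu=3^{-d}\delta\theta^2\sigma^2/8$, and let $\Lambda_C$ be the Cholesky factor of $\Gamma_C+\mu I_{\partial C}$. For $\nu=1,\dots,N$ we form

$$y^{(\nu)}=\sum_C\Lambda_C\,\xi_C^{(\nu)},\qquad x^{(\nu)}=Q\,y^{(\nu)}. \tag{14}$$

The $\xi_C^{(\nu)}$ are independent standard complex Gaussian vectors on $\partial C$, and $Q$ is a Hermitian approximation to $\Sigma^{-1}$, constructed in Sect. 2.3. For each cube we keep only the sample covariance on its boundary,

$$\hat X_C=\frac1N\sum_{\nu=1}^Nx^{(\nu)}_{\partial C}\,x^{(\nu)\dagger}_{\partial C}.$$

The estimate, for $i$ in $C$, is

$$\hat v_i^2=\big[(M_{\mathcal{II}})^{-1}\big]_{i,i}+e_i\hat X_Ce_i^\dagger. \tag{15}$$

Let $\omega\in(2,3]$ be such that two $D\times D$ matrices can be multiplied in $O(D^\omega)$ operations. Appendix A shows that $\Sigma_C$ and $\Gamma_C$ can be computed in $O(D^\omega)$ operations. It also shows that, once $\hat X_C$ is known, Eq. (15) can be evaluated throughout $C$ at the same cost. Neither cost depends on $N$.

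### 2.3 Solving the equations on the skeleton

We use an additive Schwarz preconditioner [14]. The argument is standard, but we give it in full because no ellipticity is available here.

For each corner $a$ of the array of cubes, let $S_a$ be the part of the skeleton inside the $2^d$ cubes that meet at $a$. Define

$$B=\sum_a(\Sigma_{S_aS_a})^{-1}. \tag{16}$$

Then

$$x^\dagger B^{-1}x=\min\Big\{\sum_ax_a^\dagger\Sigma x_a:\ x=\sum_ax_a,\ \ x_a\text{ supported on }S_a\Big\}. \tag{17}$$

Indeed, the Cauchy–Schwarz inequality shows that the left side is at most the right side. Equality holds for $x_a=(\Sigma_{S_aS_a})^{-1}B^{-1}x$.

At most $4^d$ of the sets $S_a$ meet a given $\partial C$. Every decomposition of $x$ therefore satisfies $x^\dagger\Sigma_Cx\le4^d\sum_ax_a^\dagger\Sigma_Cx_a$. Summing over $C$ gives $\Sigma\le4^dB^{-1}$.

For the opposite bound, let $\chi_a$ be the product of $d$ one-dimensional tent functions of height one and half-width $b$, centred at $a$. These functions are non-negative and sum to one. For neighbouring sites $i$ and $j$,

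$$\sum_a|\chi_a(i)-\chi_a(j)|\le2d/b.$$

Given $x$, put $w=\mathcal E_Kx$ and $x_a=\chi_ax$. The vector $\chi_aw$ is an extension of $x_a$, and $\mathcal E_K$ gives the minimising extension, so

$$x_a^\dagger\Sigma x_a\le\|A\chi_aw\|^2\le2\|\chi_aAw\|^2+2\|[A,\chi_a]w\|^2.$$

The commutator has elements $A_{i,j}(\chi_a(j)-\chi_a(i))$, and each site has $3^d$ neighbours, counting itself. Hence

$$\sum_a\|[A,\chi_a]w\|^2\le36\,d^2\,9^d\,b^{-2}\|w\|^2.$$

We now use $\sum_a\chi_a^2\le1$, $\|w\|\le\|Aw\|/\sigma$ and $\|Aw\|^2=x^\dagger\Sigma x$ in Eq. (17). The eigenvalues of $B\Sigma$ are then seen to lie between

$$\lambda_-=\big[2+72\,d^2\,9^d(b\sigma)^{-2}\big]^{-1}\qquad\text{and}\qquad\lambda_+=4^d. \tag{18}$$

Let $r_t$ be the Chebyshev polynomial of degree $t$ for the interval $[\lambda_-,\lambda_+]$, normalised by $r_t(0)=1$. On that interval $|r_t|\le2\exp(-2t\sqrt{\lambda_-/\lambda_+})$. We set

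$$Q=[I-r_t(B\Sigma)]\,\Sigma^{-1}.$$

This matrix is Hermitian. It is a polynomial in $B\Sigma$ multiplied by $B$, and it is applied by $t$ steps of preconditioned Chebyshev iteration. We obtain

$$\big\|\Sigma^{1/2}Q\,\Sigma^{1/2}-I\big\|\le\delta\theta/8 \tag{19}$$

with

$$t=O\Big(\Big(1+\frac1{b\varepsilon}\Big)\ln\frac2{\varepsilon\delta}\Big). \tag{20}$$

The small parameter $\theta$ enters only through the logarithm.

### 2.4 Precision and number of operations

Fix $i$ and put $s=\|e_i\Sigma^{-1}\Gamma^{1/2}\|$, so that $s^2=e_iXe_i^\dagger$. Equations (13) and (19) give

$$\|e_i(Q-\Sigma^{-1})\Gamma^{1/2}\|\le\frac{\delta\theta}8\,\|e_i\Sigma^{-1/2}\|\le\frac\delta8\,s.$$

Each site belongs to at most $3^d$ boundaries. By Eq. (13) and the choice of $\mu$, the covariance of $y^{(\nu)}$ lies between $\Gamma$ and $(1+\delta/8)\Gamma$. Therefore $e_ix^{(\nu)}$ is a complex Gaussian variable whose standard deviation $s'$ satisfies

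$$(1-\delta/8)\,s\le s'\le(1+\delta/8)^{3/2}s.$$

The sampled term in Eq. (15) equals $s'^2G$, where $G$ is the mean of $N$ independent exponential variables of mean one. By Chernoff's bound, $|G-1|>\delta/2$ has probability at most $2e^{-N\delta^2/16}$. We choose

$$N=\big\lceil16\,\delta^{-2}\ln(2n^2)\big\rceil. \tag{21}$$

The first term of Eq. (15) is exact and non-negative. So, with probability at least $1-1/n$, all $n$ required entries satisfy

$$1-\tfrac58\delta\le\hat v_i/v_i\le1+\tfrac12\delta. \tag{22}$$

For the filtered landscape we put $\hat u_i=\sigma\gamma^{-2p}\hat v_{(i,2p)}$. Equation (9) then contributes a further factor between $1$ and $1+\delta/4$. In both cases Eq. (4) follows.

It remains to count operations. Let $\mathsf M(D,N)$ bound the cost of multiplying a $D\times D$ matrix by a $D\times N$ matrix, and also a $D\times N$ matrix by an $N\times D$ matrix. There are $O(n/b^d)$ cubes, and the work per cube is as follows.

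1. The matrices $\Sigma_C$, $\Gamma_C$ and $\Lambda_C$, and the inverses in Eq. (16), cost $O(D^\omega)$. Here we use the fact that factorisation and inversion reduce to multiplication [15].
2. The $N$ samples are stored as the columns of one matrix. Forming the $y^{(\nu)}$ then costs $O(\mathsf M(D,N))$. So does each of the $t$ iterations, and so does forming $\hat X_C$.
3. Evaluating Eq. (15) costs $O(D^\omega)$.

If the desired value of $b$ exceeds $L/4$, we use cubes of side $L/4$ and evaluate Eq. (12) directly. This costs $O(L^{(d-1)\omega})$ in total, which is within the bound below. We have proved the following.

**Theorem 1.** *Let $H$ be local, let $b$ be any power of two, and let $N$ be given by Eq. (21). Either landscape, Eq. (1) or Eq. (3), can be computed so that Eq. (4) holds with probability at least $1-1/n$, using $T$ operations with*

$$\frac Tn=O\left(b^{(d-1)\omega-d}+\frac{\mathsf M(b^{d-1},N)}{b^d}\Big(1+\frac1{b\varepsilon}\Big)\ln\frac2{\varepsilon\delta}\right). \tag{23}$$

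## 3. Results

We now optimise $b$, rounding it up to a power of two. For $N\le D$, division into $N\times N$ blocks gives $\mathsf M(D,N)=O(D^2N^{\omega-2})$.

Ordinary multiplication has $\omega=3$. Recent preprints prove that every $\omega>9/4$ is admissible [16], and that for each fixed $k\ge1/2$ [17, 18]

$$\mathsf M(D,D^k)\le D^{1+k+1/(4k)+o(1)}. \tag{24}$$

Whenever we use these results, an arbitrarily small increase in the resulting exponents is understood.

### 3.1 Lattice models in two dimensions

For $d=2$ and $b\ge N$, Eq. (23) reads

$$T/n\lesssim b^{\omega-2}+N^{\omega-2}/(b\varepsilon).$$

We take $b=\max\{N,(N^{\omega-2}/\varepsilon)^{1/(\omega-1)}\}$. For $\delta^2\ge\varepsilon$ this gives

$$T/n\lesssim\big(\varepsilon^{-1}\delta^{-2(\omega-2)}\big)^{(\omega-2)/(\omega-1)}. \tag{25}$$

With ordinary multiplication the cost is $\varepsilon^{-1/2}\delta^{-1}$, the square root of Eq. (5). With $\omega=9/4$ it is $\varepsilon^{-1/5}\delta^{-1/10}$.

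No assumption about localisation has been made. The result therefore covers Anderson's model at any disorder, and a system in a magnetic field at any energy, including the centre of a Landau band.

### 3.2 Lattice models in three and more dimensions

For $d=3$ and $N\le b^2$, Eq. (23) reads

$$T/n\lesssim b^{2\omega-3}+\varepsilon^{-1}\,\mathsf M(b^2,N)/b^4.$$

The choice $b=\sqrt N$ gives, for $\delta\ge\varepsilon$,

$$T/n\lesssim\varepsilon^{-1}\delta^{-2(\omega-2)}. \tag{26}$$

Any $\omega<3$ thus improves on Eq. (5). Strassen's algorithm [19] gives $\varepsilon^{-1}\delta^{-1.62}$, and $\omega=9/4$ gives $\varepsilon^{-1}\delta^{-1/2}$.

Larger cubes remove the power of $\delta$ from the coefficient of $\varepsilon^{-1}$. Suppose that $\mathsf M(D,D^\alpha)=D^{2+o(1)}$ for some $0<\alpha\le1$, and take $b=N^{1/(2\alpha)}$. Then, for all $\varepsilon$ and $\delta$,

$$T/n\lesssim\delta^{-o(1)}\big(\varepsilon^{-1}+\delta^{-(2\omega-3)/\alpha}\big). \tag{27}$$

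Equation (24) allows $\alpha=1/2$, and the bracket becomes $\varepsilon^{-1}+\delta^{-3}$. For any $\delta\ge\varepsilon^{1/3}$, *the converged landscape therefore costs essentially as much as a single random vector in Eq. (5)*.

The additive form does not depend on the recent preprints. The refereed bounds $\omega<2.372$ and $\alpha>0.321$ [20, 21] give $\varepsilon^{-1}+\delta^{-5.5}$.

There is a gain in every higher dimension as well. For $d\ge3$, take $b=N^{4/(d-1)^2}$ and $k=(d-1)/4$ in Eq. (24). Then $\mathsf M(D,N)/b^d=N^{1+o(1)}$. The first term of Eq. (23) is $N^{(5d-9)/(d-1)^2}$, which is at most $N^{3/2}$. Hence

$$T/n\lesssim\varepsilon^{-1}\delta^{-2+8/(d-1)^2}+\delta^{-3}. \tag{28}$$

### 3.3 Comparison with earlier methods

Selected inversion costs $L^{(d-1)\omega-d}$ operations per site. The inverse decays over a length at most of order $1/\varepsilon$, so in a large system $L$ can be replaced by $1/\varepsilon$, up to logarithms, by working in overlapping boxes (see also Ref. 10). Table I allows this method the same multiplication algorithm as ours.

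**Table I.** Worst-case bounds on the operations per site for $L\ge1/\varepsilon$ and $\delta^{-2}\le\varepsilon^{1-d}$, with logarithms omitted.

| $d$ | Multiplication | Stochastic method [3] | Selected inversion | This work |
|---|---|---|---|---|
| 2 | ordinary | $\varepsilon^{-1}\delta^{-2}$ | $\varepsilon^{-1}$ | $\varepsilon^{-1/2}\delta^{-1}$ |
| 2 | fast | $\varepsilon^{-1}\delta^{-2}$ | $\varepsilon^{-1/4}$ | $\varepsilon^{-1/5}\delta^{-1/10}$ |
| 3 | ordinary | $\varepsilon^{-1}\delta^{-2}$ | $\varepsilon^{-3}$ | $\varepsilon^{-1}\delta^{-2}$ |
| 3 | fast | $\varepsilon^{-1}\delta^{-2}$ | $\varepsilon^{-3/2}$ | $\min\{\varepsilon^{-1}\delta^{-1/2},\ \varepsilon^{-1}+\delta^{-3}\}$ |

Except in the third row, the new bound is smaller than both earlier ones throughout $1\ll\delta^{-2}\ll\varepsilon^{1-d}$. This is the whole range in which the number of samples is less than the typical number of states in the window in a box of side $1/\varepsilon$.

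As an example, take $\varepsilon=1/L$.

- In two dimensions, at fixed $\delta$ and with ordinary multiplication, both earlier methods cost $n^{3/2}$. Ours costs $n^{5/4}$.
- In three dimensions, at $\delta=L^{-1/4}$ and with fast multiplication, both earlier methods cost $n^{3/2}$. Ours costs $n^{4/3}$.

The gain cannot be obtained in general by inserting a better linear solver into the method of Ref. 3. For $\varepsilon\le\delta\ll\varepsilon^{2/3}$, the three-dimensional cost $n\varepsilon^{-1}\delta^{-1/2}$ is less than the $n\delta^{-2}$ operations needed just to generate that method's random vectors.

Nor can it be obtained by a better general-purpose estimator. Appendix B proves the following.

**Theorem 2.** *There is a constant $c>0$ with the following property. Let $\varepsilon,\delta\le c$ and $n\ge(\varepsilon\delta)^{-8}$. Consider a randomised algorithm that accesses $h$ only through adaptively chosen products with $h$ and $h^\dagger$. Suppose that it achieves Eq. (4) for the landscape (1), with probability at least $2/3$, for every $n\times n$ matrix with singular values in $[\varepsilon,1]$. Then in the worst case it uses at least $c\,\varepsilon^{-1}\delta^{-2}\ln n$ products.*

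Up to constant factors, the same is true for Hermitian matrices. The landscape of $\left(\begin{smallmatrix}0&h\\h^\dagger&0\end{smallmatrix}\right)$ contains that of $h$, and the two matrices have the same singular values.

With Chebyshev iteration on the normal equations, the method of Ref. 3 uses $O(\varepsilon^{-1}\delta^{-2}\ln n\,\ln(1/\delta))$ products. It is therefore optimal in this class up to a factor $\ln(1/\delta)$. Lower bounds were known for solving one linear system [22] and for estimating the diagonal of the matrix being queried [23]. Theorem 2 shows that for the landscape these two costs multiply. The matrices in its proof are not local, so it does not conflict with Theorem 1.

## 4. Discussion

We have shown that the cost of the stochastic landscape is essentially optimal for general matrices, and that it can be lowered by a power on lattices. The method keeps the uniform relative precision of the original one. It also applies to the local density of states with Lorentzian broadening $\varepsilon$, which is $\varepsilon u_i^2/\pi$ when $E_{\rm shift}$ has imaginary part $\varepsilon$.

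The results are asymptotic operation counts. We report no numerical tests and have not analysed rounding errors, and the dense blocks need more memory than a sparse iteration. The two-dimensional gain needs only standard dense linear algebra. In three dimensions we obtain no gain with ordinary multiplication, and the algorithms behind Eq. (24) are not practical at present. When the filter window holds only a few states, our bounds do not improve on selected inversion.

Two questions remain open. We do not know whether Eqs. (25) and (27) are optimal for local Hamiltonians. We also do not know how to treat many-body Hamiltonians, whose Fock-space graphs have no thin skeleton.

## Appendix A

We use nested dissection [7] and the recursion of selected inversion [8]. The latter is started from a sampled boundary covariance in place of the exact one.

The definitions of $C^\circ$, $\partial C$, $\Sigma_C$ and $\Gamma_C$ apply to cubes of any side. Let $A_C$ consist of the rows of $A$ that belong to $C$. Then $x^\dagger\Sigma_Cx$ is the minimum of $\|A_Cw\|^2$ over $w$ equal to $x$ on $\partial C$. Likewise $x^\dagger\Gamma_Cx$ is the value of $\|R^{1/2}A_Cw\|^2$ at the minimiser. For a single site the interior is empty, and both matrices are read off from $A$ and $R$.

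Divide a cube $C$ of side $s$ into $2^d$ cubes $C'$ of side $s/2$. The set $F=\bigcup\partial C'$ is the disjoint union of $\partial C$ and $J=C^\circ\setminus\bigcup C'^\circ$. It contains $O(s^{d-1})$ orbitals. Put $\Sigma_F=\sum\Sigma_{C'}$ and $\Gamma_F=\sum\Gamma_{C'}$. Minimising first over the $C'^\circ$ and then over $J$ gives

$$P=(\Sigma_F)_{JJ},\qquad U=\begin{pmatrix}-P^{-1}(\Sigma_F)_{J,\partial C}\\ I\end{pmatrix},\qquad \Sigma_C=U^\dagger\Sigma_FU,\qquad\Gamma_C=U^\dagger\Gamma_FU. \tag{A1}$$

The matrix $P$ is a Schur complement of $K_{C^\circ C^\circ}$, so it is positive definite. The cost $\tau(s)$ obeys

$$\tau(s)=2^d\,\tau(s/2)+O(s^{(d-1)\omega}).$$

Since $(d-1)\omega>d$, we obtain $\tau(b)=O(D^\omega)$.

To evaluate Eq. (15), we repeat this calculation with $R^{-1/2}A$ in place of $A$, and store the resulting matrices $P$ and $U$ for every subcube. Let $\mathcal E_C$ be the corresponding extension from $\partial C$ into $C^\circ$. We need the diagonal, on $C$, of

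$$Y_C=(M_{C^\circ C^\circ})^{-1}+\mathcal E_C\hat X_C\mathcal E_C^\dagger.$$

Let $\mathcal E'$ be the extension from $F$ into the $C'^\circ$. Then $\mathcal E_C=\mathcal E'U$, and block inversion gives

$$(M_{C^\circ C^\circ})^{-1}=\sum_{C'}(M_{C'^\circ C'^\circ})^{-1}+\mathcal E'P^{-1}\mathcal E'^\dagger.$$

Consequently

$$Y_C=\sum_{C'}(M_{C'^\circ C'^\circ})^{-1}+\mathcal E'\hat X_F\,\mathcal E'^\dagger,\qquad\hat X_F=P^{-1}+U\hat X_CU^\dagger. \tag{A2}$$

The restriction of $Y_C$ to $C'^\circ\cup\partial C'$ is thus $Y_{C'}$, provided that $\hat X_{C'}$ is taken to be the restriction of $\hat X_F$ to $\partial C'$. We descend in this way to single sites, where $Y_C=\hat X_C$ contains the required entries. The cost obeys the same recursion as $\tau$ and is again $O(D^\omega)$.

## Appendix B

We prove Theorem 2 by adapting the conditioning argument that Braverman et al. [24] used for Wishart matrices.

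**The hard matrices.** Let $\mathcal G(m,r)$ be the real induced Ginibre ensemble [25] of $m\times m$ matrices, with density proportional to

$$|\det Z|^r\exp(-{\rm tr}\,Z^TZ/2).$$

It is invariant under transposition and under left and right rotations. The matrix $Z^TZ$ is Wishart with $m+r$ degrees of freedom. Hence, for a fixed unit vector $e$,

$$e^TZ^{-1}=g^T/\sqrt\Xi, \tag{B1}$$

where $g$ is uniform on the unit sphere and $\Xi$ is an independent $\chi^2_{r+1}$ variable.

By Stirling's formula, the density of $\Xi$ on $[r/2,2r]$ is at least a constant times $r^{-1/2}\exp[-O((\Xi-r)^2/r)]$. Integrating over intervals of length $\sqrt r$ gives, for small $\delta$ and large $r$,

$$\min\big\{\Pr[\Xi\ge r],\ \Pr[\Xi<r/(1+32\delta)]\big\}\ge c_0\,e^{-C_0r\delta^2}, \tag{B2}$$

with absolute constants $c_0>0$ and $C_0\ge1$. We set

$$r=\Big\lfloor\frac{\ln n}{4C_0\delta^2}\Big\rfloor,\qquad m=\Big\lfloor\frac r{44\,\varepsilon}\Big\rfloor.$$

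For small enough $c$ we have $8\ln n\le r\le m\le\sqrt n/2$. Let $h$ be the direct sum of $\lfloor n/m\rfloor\ge\sqrt n$ independent blocks $Z/(4\sqrt m)$, padded with an identity matrix.

For an $(m+r)\times m$ standard Gaussian matrix with $r\ge4$, two standard estimates hold [26]:

- The largest singular value exceeds $\sqrt m+\sqrt{m+r}+x$ with probability at most $e^{-x^2/2}$.
- The smallest is below $(r+1)/(e^2\sqrt{m+r})$ with probability at most $e^{-(r+1)}$.

So the singular values of a block $Z$ lie in $[r/(11\sqrt m),\,4\sqrt m]$, except with probability $2e^{-r}$. Chernoff's bound also gives $\Pr[\Xi<r/4]\le e^{-r/4}$.

Thus, with probability at least $1-3/n$, the singular values of $h$ lie in $[\varepsilon,1]$ and every row of every $Z^{-1}$ has norm at most $2/\sqrt r$. Up to a known factor, these row norms are the landscape.

**What the products reveal.** We fix the random choices of the algorithm. A complex product is two real ones. We claim that after $k<m$ real products, and some additional information that we give away, each block satisfies

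$$Z^{-1}=\Phi+VZ_k^{-1}V',\qquad V^TV\ge I,\quad V'V'^T\ge I. \tag{B3}$$

Here $\Phi$, $V$ and $V'$ are known. Conditionally on everything revealed, the $Z_k$ of different blocks are independent with law $\mathcal G(m-k,r)$. Moreover, any further product is determined by one product with $Z_k$ or $Z_k^T$ in each block.

The claim is trivial for $k=0$. Suppose that the next product needs $Z_kx$ for a unit vector $x$. If none is needed, choose $x$ arbitrarily. Write $Z_kx=ay$ with $a>0$ and $\|y\|=1$, and reveal $Z_k^Ty$ as well. In orthonormal bases that begin with $x$ and $y$,

$$Z_k=\begin{pmatrix}a&\beta^T\\0&Z_{k+1}\end{pmatrix},\qquad Z_k^{-1}=\begin{pmatrix}1/a&0\\0&0\end{pmatrix}+\begin{pmatrix}-\beta^T/a\\I\end{pmatrix}Z_{k+1}^{-1}\begin{pmatrix}0&I\end{pmatrix},$$

with $a$ and $\beta$ known. Because $|\det Z_k|=a|\det Z_{k+1}|$, the conditional density factorises and $Z_{k+1}$ has law $\mathcal G(m-k-1,r)$. Substitution preserves Eq. (B3). A product with $Z_k^T$ is handled by transposition. This proves the claim.

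**The remaining uncertainty.** Suppose that the algorithm stops after $k\le m/2$ real products, so that its estimates are now fixed. In each block ${\rm tr}\,V^TV\ge m/2$, so some known row $V_i$ has $\|V_i\|^2\ge1/2$. By Eqs. (B1) and (B3), the norm $u$ of the $i$th row of $Z^{-1}$ satisfies

$$u^2=\|\Phi_i\|^2+\frac{2\,\Phi_i\cdot\phi}{\sqrt\Xi}+\frac{\|\phi\|^2}\Xi,\qquad\phi=\|V_i\|\,g^TV',\qquad\|\phi\|^2\ge\tfrac12. \tag{B4}$$

By symmetry, $\Phi_i\cdot\phi\ge0$ with probability at least $1/2$. Fix any such $g$.

Call a value of $\Xi$ *successful* if $u\le2/\sqrt r$ and the estimate is within $\delta u$ of $u$. For two successful values, the corresponding $u^2$ differ by at most $16\delta/r$. By Eq. (B4), the corresponding $1/\Xi$ then differ by at most $32\delta/r$. So at least one of the two ranges in Eq. (B2) contains no successful value.

Each block therefore fails with conditional probability at least $c_0n^{-1/4}/2$, independently of the other blocks. The probability that all of them succeed is at most $\exp(-c_0n^{1/4}/2)$. A correct algorithm would make this probability at least $\tfrac23(1-3/n)$, which is impossible for small $c$.

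More than $m/4$ complex products are therefore needed. Since $m$ is of order $\varepsilon^{-1}\delta^{-2}\ln n$, Theorem 2 follows.
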